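\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large Black holes and the Higgs mechanism:\\ the exact threshold at the Planck scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been proposed that a Higgs mechanism at the Planck energy yields black holes in
place of particles. In that proposal the threshold is written into the potential and the
metric is assigned afterwards. In this paper we derive a threshold from the field
equations of a Higgs triplet coupled to an $SU(2)$ gauge field and to Einstein gravity.
For any non-negative potential with vacuum value $v$, and with no symmetry assumed, we
prove that a state of monopole number $n$ has mass
\[
 M\ \ge\ |n|\,M_0\,\sin\Big[\min\Big(\sqrt{4\pi G}\,v\,,\,\frac{\pi}{2}\Big)\Big],
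\]
where $M_0$ is the mass of the extremal black hole of unit charge. For
$v\ge v_*=\sqrt{\pi/16G}$ extremal black holes are therefore ground states. For every
$v<v_*$ we construct lighter, horizon-free states, which approach the bound at large
charge and weak self-coupling. Thus neither the sine nor $v_*$ can be improved in general.
The same holds when the symmetry is broken at one loop by the Coleman--Weinberg
mechanism. These results prove a mass inequality conjectured by Bolognesi, and explain the
critical coupling that he found numerically for magnetic bags.
\end{abstract}

\section{Introduction}

Far from the Planck mass $\mu_{Pl}\equiv(2G)^{-1/2}$, a particle is told from a black
hole by comparing its size with its gravitational radius. Near $\mu_{Pl}$ this test gives
no verdict, and a model of the transition is needed \cite{HQM,SS,SS21}. Spallucci and
Smailagic \cite{SS} suggested that the transition is driven by the Higgs mechanism. Their
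scalar field acquires a vacuum value above the Planck energy. Its heavy excitations are
interpreted as black holes, with a minimal radius at which the temperature vanishes.
However, the threshold comes from a factor $\sqrt{m^2-\mu_{Pl}^2}$ placed in the
potential, and the metric is inferred from a mass--radius relation. The extension to
multiplets and gauge fields was left open.

This raises a basic question: does a Higgs field coupled to gravity select a Planckian
threshold \emph{by itself}? The question becomes precise when there is a conserved charge,
because one can then ask whether the lightest state carrying it is a particle or a black
hole. With a triplet breaking $SU(2)$ to $U(1)$, magnetic charge can be carried by
't~Hooft--Polyakov monopoles \cite{HP}, or by Reissner--Nordstr\"om black holes
\cite{RN}. In flat space the former obey the Bogomolny bound $M\ge4\pi v|n|/e$
\cite{Bog}, where $e$ is the gauge coupling. The latter have
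\begin{equation}
 M\ge|n|M_0\ ,\qquad M_0\equiv\frac1e\sqrt{\frac{4\pi}{G}}\ .
\end{equation}
The two masses compete when $v\sim\mu_{Pl}$. There the gravitational binding energy is
large, and the flat-space bound is of no use.

What is known in this regime rests on symmetry and is mostly numerical. The spherical
problem was formulated in \cite{NWP}, where a positive lower bound on the mass was also
obtained. Spherical monopoles were found to disappear at a critical value of
$\sqrt{4\pi G}\,v$, which is about $1.40$ for vanishing potential
\cite{LNW,Ortiz,BFM,LW}. Axially symmetric multi-monopoles were computed in \cite{HKK}.
Without symmetry, Gibbons \cite{Gibbons} extended the Bogomolny bound to the integrated
matter energy, which is not the mass seen from infinity. A bound on the true mass was
obtained in \cite{GKLTT}, but in supergravity models containing an additional vector
field.

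The work closest to ours is that of Bolognesi \cite{Bol10}. He treated large charge in the
spherical ``magnetic bag'' approximation and found numerically that the bag becomes a
black hole at
\begin{equation}
 v_*=\frac{\sqrt\pi}{4\sqrt G}=\sqrt{\frac\pi8}\;\mu_{Pl}\simeq0.63\,\mu_{Pl}\ .
 \label{vstar}
\end{equation}
He asked for an analytic explanation of this number, and conjectured that a single
monopole is heavier, per unit charge, than the bag.

In this paper we show that (\ref{vstar}) is an exact threshold of the full classical
theory. For $v\ge v_*$ no state is lighter than the extremal black hole of the same
charge, whatever its shape and whatever the potential. For $v<v_*$ lighter states exist
if the self-coupling is weak. To our knowledge, this is the first sharp bound of
Bogomolny type for the total mass in Einstein--Yang--Mills--Higgs theory. Our main tool
is the Gibbons--Hull inequality \cite{GH,CRT}. This is a statement about Abelian fields,
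as are its recent developments \cite{recent}. The new step is to build, out of the
non-Abelian fields, an Abelian one to which it applies.

In Section (\ref{tree}) we derive the mass bound and describe the black hole phase. We
then solve the bag geometry in closed form and use it to construct the particle phase.
In Section (\ref{oneloop}) we extend the results to the Coleman--Weinberg potential.
In Section (\ref{end}) we collect the results and state their limits.

\section{Tree-level mass bound}
\label{tree}

We set $\hbar=c=1$ and consider the Lagrangian
\begin{equation}
 {\cal L}=\frac{R^{(4)}}{16\pi G}-\frac14F^a_{\mu\nu}F^{a\mu\nu}
 -\frac12D_\mu\phi^aD^\mu\phi^a-V(|\phi|)\ ,\qquad V\ge0\ ,\quad V(v)=0\ ,
 \label{lag}
\end{equation}
with $v>0$. The standard example is $V=\lambda(|\phi|^2-v^2)^2/4!$. We absorb $e$ into the
gauge potential, measure lengths in units of $r_0\equiv\sqrt{4\pi G}/e$ and masses in
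units of $M_0=r_0/G$, and define
\begin{equation}
 \Phi=\sqrt{4\pi G}\,\phi\ ,\quad h=|\Phi|\ ,\quad\hat\Phi=\frac\Phi h\ ,\quad
 \alpha=\sqrt{4\pi G}\,v\ ,\quad U=\frac{(4\pi G)^2}{e^2}\,V\ .
\end{equation}
The threshold (\ref{vstar}) corresponds to $\alpha=\pi/2$.

On a spatial slice $\Sigma$ we have the metric $g$, the extrinsic curvature $K$, the
electric and magnetic fields $E^a$ and $B^a$, the covariant gradient
$X^a\equiv(D\Phi)^a$ and the Higgs momentum $\Pi^a$. Dot and cross products will always
refer to space, and repeated internal indices are summed. The Einstein constraints are
\begin{equation}
 R-|K|^2+(\tr K)^2=4\rho\ ,\qquad\dv(K-g\tr K)=2j\ ,\label{constr}
\end{equation}
where, for a suitable choice of the signs of $E$ and $\Pi$,
\begin{equation}
 \rho=\frac12\left(|E|^2+|B|^2+|X|^2+|\Pi|^2\right)+U\ ,\qquad
 j=E^a\times B^a+\Pi^aX^a\ .
\end{equation}
The source in the Gauss law is the commutator of $\Phi$ and $\Pi$, which is orthogonal to
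$\Phi$. Together with the Bianchi identity this gives
\begin{equation}
 \Phi^a(D\cdot E)^a=0\ ,\qquad(D\cdot B)^a=0\ .\label{gauss}
\end{equation}

By a \emph{state} we mean a smooth solution of the Einstein and Gauss constraints such
that:
\begin{itemize}
\item[i)] $\Sigma$ is connected, oriented and complete. Its boundary, if any, is compact
and weakly outer trapped.
\item[ii)] $\Sigma$ has an asymptotically flat end. There $g_{ij}-\delta_{ij}=O(r^{-\tau})$
and $K=O(r^{-1-\tau})$ with $\tau>1/2$, with the corresponding decay of four derivatives
of $g$ and three of $K$. In this end $E,B=O(r^{-2})$, $h\to\alpha$, and $\rho$ is
integrable.
\item[iii)] $|X|\,(|E|+|B|)$ is integrable on $\Sigma$.
\end{itemize}
A state is \emph{at rest} if $K=E=\Pi=0$. It is \emph{regular} if $\Sigma$ has no boundary
and is compact outside the end, in which case iii) follows from ii). Every particle-like
configuration is regular. The magnetic and electric charges, in units of $4\pi/e$, are
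\begin{equation}
 n=\frac1{4\pi}\oint_\infty\hat\Phi^aB^a\cdot dS\ ,\qquad
 q=\frac1{4\pi}\oint_\infty\hat\Phi^aE^a\cdot dS\ .
\end{equation}
These limits exist because $\Phi^aB^a$ and $\Phi^aE^a$ have integrable divergence. We
write $m=M/M_0$ for the Lorentzian length of the ADM four-momentum.

We need the Gibbons--Hull inequality \cite{GH} in the form given in Theorem 2.1 of
\cite{CRT}, which in our normalization reads as follows. Let $(\Sigma,g,K)$ be as in i)
and ii), and let ${\cal E},{\cal B}$ be \emph{any} smooth vector fields which are
$O(r^{-2})$ in the end and have integrable divergence. Let $4\pi Q_{\cal E}$ and
$4\pi Q_{\cal B}$ be their fluxes at infinity, and set
\begin{equation}
 \nu=\rho-\frac12\left(|{\cal E}|^2+|{\cal B}|^2\right)\ ,\qquad
 J=j-{\cal E}\times{\cal B}\ .
\end{equation}
If $\nu$ is integrable in the end, and everywhere
\begin{equation}
 \nu\ge\sqrt{|J|^2+(\dv{\cal E})^2+(\dv{\cal B})^2}\ ,\label{dec}
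\end{equation}
then $m\ge(Q_{\cal E}^2+Q_{\cal B}^2)^{1/2}$. Moreover, if this is an equality, then
(\ref{dec}) is an equality at every point.

The obvious candidate ${\cal B}=\hat\Phi^aB^a$ cannot be used, since it is undefined at the
zeros of the Higgs field and violates (\ref{dec}) in a monopole core. We switch it on
gradually instead:
\begin{equation}
 {\cal E}=\sin(kh)\,\hat\Phi^aE^a\ ,\qquad{\cal B}=\sin(kh)\,\hat\Phi^aB^a\ ,\qquad
 k\equiv\min\left(1,\frac{\pi}{2\alpha}\right).\label{aux}
\end{equation}
These fields are smooth, because $\sin(kh)/h$ is an analytic function of $h^2$.

Let us check (\ref{dec}). At a given point we choose an orthonormal internal frame with
third axis along $\Phi$. If $\Phi=0$, any frame will do. Define
\begin{equation}
 \tilde E^3=\cos(kh)\,E^3\ ,\qquad\tilde E^{1,2}=E^{1,2}\ ,\qquad
 \sigma_3=1\ ,\qquad\sigma_{1,2}=\frac{\sin(kh)}{kh}\ ,
\end{equation}
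and define $\tilde B^a$ like $\tilde E^a$. Notice that $|\sigma_a|\le1$, with
$\sigma_{1,2}=1$ at $h=0$. The covariant gradient of $\sin(kh)\hat\Phi$ has components
$k\sigma_aX^a$ (no sum). Using (\ref{gauss}) we obtain
\begin{align}
 \nu-U&=\sum_a\frac12\left(|\tilde E^a|^2+|\tilde B^a|^2+|X^a|^2+(\Pi^a)^2\right),
 \label{nu}\\
 J&=\sum_a\left(\tilde E^a\times\tilde B^a+\Pi^aX^a\right),\\
 \dv{\cal E}&=k\sum_a\sigma_a\,X^a\cdot\tilde E^a\ ,\qquad
 \dv{\cal B}=k\sum_a\sigma_a\,X^a\cdot\tilde B^a\ .\label{divs}
\end{align}

Now, for any three vectors $E,B,X\in\mathbb R^3$ and any real number $\Pi$,
\begin{equation}
 \big|\,(E\times B+\Pi X,\ X\cdot E,\ X\cdot B)\,\big|\le
 \frac12\left(|E|^2+|B|^2+|X|^2+\Pi^2\right),\label{elem}
\end{equation}
where the left side is the Euclidean length in $\mathbb R^5$. To prove this, project the
five-vector on a unit vector $(\xi,s,t)$. A duality rotation of the pair $(E,B)$ preserves
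$E\times B$ and $|E|^2+|B|^2$, so we may take $s=0$. The projection is then
\[
 B\cdot(\xi\times E+tX)+\Pi\,\xi\cdot X\le\frac12\left(|B|^2+\Pi^2\right)
 +\frac12\left(|\xi\times E+tX|^2+(\xi\cdot X)^2\right).
\]
The last bracket is at most $|E|^2+|X|^2$, because of the identity
\[
 |\xi\times E+tX|^2+(\xi\cdot X)^2+|\xi\times X+tE|^2+(\xi\cdot E)^2=|E|^2+|X|^2\ .
\]
This proves (\ref{elem}).

We apply (\ref{elem}) to $(\tilde E^a,\tilde B^a,X^a,\Pi^a)$ for each $a$. Multiplying the
last two entries by $\sigma_a$ cannot increase the length. The triangle inequality and
(\ref{nu})--(\ref{divs}) then give
\begin{equation}
 \nu-U\ge\sqrt{|J|^2+\frac{(\dv{\cal E})^2+(\dv{\cal B})^2}{k^2}}\ .\label{key}
\end{equation}
Since $U\ge0$ and $k\le1$, condition (\ref{dec}) holds. The integrability conditions follow
from $0\le\nu\le\rho$ and from iii). The charges of the fields (\ref{aux}) are
$Q_{\cal E}=q\sin k\alpha$ and $Q_{\cal B}=n\sin k\alpha$. We conclude that
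\emph{every state, for every non-negative potential, satisfies}
\begin{equation}
 \boxed{\ M\ \ge\ M_0\sqrt{n^2+q^2}\ \sin\Big[\min\Big(\alpha,\frac\pi2\Big)\Big]\ }
 \label{bound}
\end{equation}

As $G\to0$ we have $M_0\sin\alpha\to4\pi v/e$, and (\ref{bound}) becomes the Bogomolny
bound. The sine has a simple origin. For $k=1$, a fraction $\sin^2h$ of the Abelian
magnetic energy is assigned to ${\cal B}$, and the remaining fraction $\cos^2h$ combines
with the Higgs gradient to pay for $\dv{\cal B}$. The transfer is complete at $h=\pi/2$.
This is how the Planck scale enters, although the potential does not contain it.

\subsection{Black hole phase}

For $\alpha\ge\pi/2$ the right side of (\ref{bound}) is the extremal mass. The theory
always contains the magnetic Reissner--Nordstr\"om solutions \cite{RN}, with $D\Phi=0$,
$h=\alpha$ and
\begin{equation}
 ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2\ ,\qquad f=1-\frac{2m}r+\frac{n^2}{r^2}\ .
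\end{equation}
For $m=|n|$ a slice of constant $t$ outside the horizon is a state at rest with an
infinite throat, and it attains the bound. We now show that no particle at rest does so.

Suppose that a state with $n\ne0$ attains (\ref{bound}), so that (\ref{dec}) is an
equality everywhere. If $\alpha>\pi/2$, then $k<1$, and comparison with (\ref{key}) gives
$\dv{\cal B}=0$. On a regular state the divergence theorem would then force $n=0$.
Hence the state is not regular, whether or not it is at rest.

For states at rest we can say more, and include the threshold itself. For any $\alpha$,
equality in (\ref{dec}) now reads
\begin{equation}
 U+\sum_a\frac12\left(|\tilde B^a|^2+|X^a|^2\right)
 =k\,\Big|\sum_a\sigma_a\,X^a\cdot\tilde B^a\Big|\ .\label{sat}
\end{equation}
Each term on the right is at most $k|\sigma_a|$ times the corresponding term on the left.
Since $|\sigma_{1,2}|<1$ for $h>0$, and $X^3=\nabla h$ there, we find
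\begin{equation}
 X^{1,2}=B^{1,2}=0\ ,\qquad|\nabla h|=|\cos(kh)|\,|B^3|\qquad\text{wherever }h>0\ .
 \label{abel}
\end{equation}
If $k<1$, (\ref{sat}) forces all the $X^a$ to vanish. If $\alpha=\pi/2$, then $k=1$, and
the smooth function $w=\cos h$ obeys $|\nabla w|\le|B|\,|w|$ and tends to zero at infinity.
Any point can be joined to infinity by a path along which $|B|$ is integrable, so
Gronwall's inequality gives $w\equiv0$. In both cases
\begin{equation}
 D\Phi=0\ ,\qquad h=\alpha\ ,\qquad B^a=\hat\Phi^a\,{\cal B}\ ,\qquad\dv{\cal B}=0\ .
\end{equation}
These are source-free Einstein--Maxwell data with mass equal to charge, and again they
cannot be regular.

Thus, \emph{for $v\ge v_*$ the least mass at monopole number $n\ne0$ is exactly $|n|M_0$.
It is attained by the extremal black hole and by no regular state at rest. For $v>v_*$ it
is attained by no regular state at all.}

In physical units, the Reissner--Nordstr\"om temperature and radius obey the familiar
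relations
\begin{equation}
 T_H=\frac1{4\pi r_h}\left(1-\frac{n^2r_0^2}{r_h^2}\right),\qquad
 r_h\ge|n|\,r_0=|n|\,\frac{\sqrt{2\pi}}e\,l_{Pl}\ ,\qquad l_{Pl}\equiv\mu_{Pl}^{-1}\ .
\end{equation}
As in \cite{SS}, the temperature passes through a maximum and vanishes at a minimal
radius. What (\ref{bound}) adds is that, for $v\ge v_*$, this end point is an absolute
minimum of the classical energy. Nor can energy be gained by splitting it into distant
fragments, since $\sum_i|n_i|\ge|n|$.

\subsection{Effective geometry}

From now on $\alpha<\pi/2$ and $n>0$. We look for states at rest on $\mathbb R^3$ with
\begin{equation}
 g=L^2\psi^4\,dx\cdot dx\ ,\qquad\psi=1+\frac a{2r}+o(r^{-1})\ ,\qquad r=|x|\ ,
\end{equation}
where $L$ is a constant. Their mass is $m=La$. In the rest of this section $\Delta$,
$|X|$ and the magnetic field $B$ are computed with the Euclidean metric $dx\cdot dx$.
The momentum and Gauss constraints are trivially satisfied, and the Hamiltonian
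constraint becomes
\begin{equation}
 -4\Delta\psi=\frac{|B|^2}{L^2}\,\psi^{-3}+|X|^2\,\psi+2L^2U\psi^5\ .\label{lich}
\end{equation}

Equation (\ref{abel}) suggests taking Abelian fields wherever $h>0$. We use the following
identity. If $\theta$ is harmonic, $|\theta|<\pi/2$ and $c>0$ is a constant, then
\begin{equation}
 \psi=\sqrt{\frac{\cos\theta}c}\quad\Longrightarrow\quad
 -4\Delta\psi=|\nabla\theta|^2\left(\frac{\psi^{-3}}{c^2}+\psi\right).\label{ident}
\end{equation}
It follows from $-4(\cos^{1/2}\theta)''=\cos^{-3/2}\theta+\cos^{1/2}\theta$. Let $U=0$,
let the region $r<1$ be empty, and for $r>1$ take
\begin{equation}
 h_0=\alpha\left(1-\frac1r\right),\qquad|B|=\frac n{r^2}\ ,\qquad
 \psi_0^2=\frac{\cos h_0}{\cos\alpha}\ ,\qquad L=\frac{n\cos\alpha}\alpha\ .\label{bag}
\end{equation}
Continued as a constant to $r<1$, $\psi_0$ is a $C^1$ solution of (\ref{lich}). It has
$a=\alpha\tan\alpha$, and therefore
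\begin{equation}
 m=n\sin\alpha\ .\label{bagmass}
\end{equation}
The areal radius $Lr\psi_0^2$ increases monotonically. This is clear for $r<1$, while for
$r\ge1$
\begin{equation}
 \partial_r(r\psi_0^2)=\frac{\cos h_0-(\alpha-h_0)\sin h_0}{\cos\alpha}\ge1\ ,
 \label{convex}
\end{equation}
because the numerator decreases to $\cos\alpha$ as $h_0$ increases to $\alpha$.

This is the spatial geometry of the bag of \cite{Bol10}, in closed form. For $G=e=1$,
(\ref{bagmass}) gives
\[
 \frac Mn=4\pi v\left(1-\frac{2\pi}3v^2+\dots\right),\qquad
 \frac Mn=2\sqrt\pi-4\pi^{3/2}(v_*-v)^2+\dots
\]
near $v=0$ and $v=v_*$ respectively. In \cite{Bol10} the coefficient $2\pi/3$ was obtained
in perturbation theory, while $v_*$ and the magnitude $4\pi^{3/2}$ were found numerically.

\subsection{Particle phase}

The bag is not a state: its magnetic flux appears abruptly at $r=1$, against the Bianchi
identity. We now replace it by true states. The picture of a bag wall made of unit
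monopoles comes from flat space \cite{bags}. Here we only have to solve the constraints,
so crude monopole cores will suffice. We write $U=\beta U_0$, where $U_0\ge0$ is a fixed
smooth potential vanishing at $h=\alpha$, and $\beta\ge0$. For the quartic potential
$\beta=\lambda/e^2$.

\emph{The gauge field.} Fix $0<\delta\le1/5$. We claim that for all large $n$ there is a
smooth $SU(2)$ gauge field on $\mathbb R^3$ with the following properties. For
$r>1-\delta/2$ it admits a covariantly constant unit triplet $\hat\Phi$, with respect to
which its charge is $n$. Moreover
\begin{equation}
 \sup_{\mathbb R^3}|B|\le C\,n\ ,\qquad\sup_{r\le1-3\delta}\frac{|B|}n\to0\ ,\qquad
 \sup_{r\ge1}\left|\frac{r^2|B|}n-1\right|\to0\label{Bn}
\end{equation}
as $n\to\infty$, where $C$ does \emph{not} depend on $\delta$.

Let $S$ be the shell $1-2\delta\le r\le1-\delta$, of volume $|S|$. Choose a cubic lattice
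with at least $n$ points in $S$ and with spacing $\ell$ such that $n\ell^3\to|S|$. Select
$n$ of these points, $x_1,\dots,x_n$. They become uniformly distributed in $S$. Set
\begin{equation}
 b(x)=\sum_{i=1}^n\frac{x-x_i}{|x-x_i|^3}\ ,
\end{equation}
and let $b'(x)$ be the same sum without the term, if there is one, with $|x-x_i|<\ell/2$.

A ball of radius $t\ge\ell/2$ contains $O(t^3/\ell^3)$ lattice points. Hence the points
within a distance $d$ of $x$ contribute $O(d/|S|)$ to $b'/n$, uniformly in $x$ and $n$.
When the kernel is cut off continuously at distance $d$, the sum becomes a Riemann sum
which converges uniformly in $x$. Letting $d\to0$, we see that $b'/n$ converges uniformly
to the Coulomb field of a unit charge spread evenly over $S$. This field vanishes inside
the shell, equals $x/r^3$ outside it, and has modulus at most $(1-2\delta)^{-2}<3$. In
particular $|b'|\le3n$ for large $n$. For $r\ge1$ the convergence remains uniform after
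multiplication by $r^2$, since the functions $z\mapsto r^2(x-z)/|x-z|^3$ are then
uniformly bounded and uniformly Lipschitz on $S$.

Each $x_i$ emits a flux $4\pi$. Thus $b$ is the field of an $SO(2)$ connection on
$\mathbb R^3\setminus\{x_i\}$, which we regard as an $SO(3)$ connection with a covariantly
constant axis $\hat\Phi$. Consider the ball $|y|<\ell/2$, where $y=x-x_i$. In it $b'$ is
smooth and divergence-free, so it has a radial-gauge potential $\omega$ with
$|\omega|\le n\ell$. On the simply connected punctured ball an Abelian connection is
fixed, up to gauge, by its curvature. With $\hat y=y/|y|$ we may therefore write
\begin{equation}
 \hat\Phi^a=-\hat y^a\ ,\qquad
 A^a=-\epsilon^{abc}\,\hat y^b\,d\hat y^c+\omega\,\hat\Phi^a\ .\label{wy}
\end{equation}
The first term is the Wu--Yang potential, whose field is $\hat\Phi^a\,y/|y|^3$.

In this gauge we replace $A$ by $\chi(|y|/\ell)A$, where $\chi$ is a fixed smooth cutoff,
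equal to $0$ for $|y|\le\ell/8$ and to $1$ for $|y|\ge\ell/4$. The new curvature is
\[
 \chi F^a+d\chi\wedge A^a+\frac12(\chi^2-\chi)\,\epsilon^{abc}A^b\wedge A^c\ .
\]
The term quadratic in $\omega$ vanishes. All the others are bounded by an absolute
constant times $\ell^{-2}+n$, and $\ell^{-2}\le n$ for large $n$. The connection now
extends smoothly across every $x_i$. Bundles over $\mathbb R^3$ are trivial, so it is a
globally defined $SU(2)$ gauge field, and (\ref{Bn}) is proved.

\emph{The Higgs field.} Let $0<\varepsilon\le(\pi/2-\alpha)/4$, and set
\begin{equation}
 \alpha_1=\alpha+\varepsilon\ ,\qquad\alpha_2=\alpha+2\varepsilon\ ,\qquad
 L=\frac{n\cos\alpha_2}\alpha\ .
\end{equation}
Since $\alpha_1>\alpha$, there is a smooth profile $h(r)$ which vanishes for $r\le1$,
equals $\alpha$ for large $r$, and satisfies $0\le h'\le\alpha_1/r^2$. We take
$\Phi=h\hat\Phi$ for $r\ge1$ and $\Phi=0$ for $r\le1$. Then $|X|=h'$, and $U$ has compact
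support.

\emph{The metric.} We first build a supersolution $\psi_+$ of (\ref{lich}). For $r\ge1$ let
\begin{equation}
 \psi_+^2=\frac{\cos(\alpha_2-\alpha_1/r)}{\cos\alpha_2}\ ,\qquad
 -4\Delta\psi_+=\frac{\alpha_1^2}{r^4}
 \left(\frac{\psi_+^{-3}}{\cos^2\alpha_2}+\psi_+\right),\label{supout}
\end{equation}
where we used (\ref{ident}). Its slope at $r=1$ is $-\kappa$, with
$\kappa=\frac12\alpha_1\psi_+(1)\tan\varepsilon>0$. By (\ref{Bn}), for large $n$ we have
$|B|^2/L^2\le C_1$, with $C_1$ depending on $\alpha$ only. We now fix
$\delta=\min(1/5,\kappa/C_1)$ and continue $\psi_+$ to $r<1$ as the regular radial
solution of
\begin{equation}
 -4\Delta\psi_+=\begin{cases}\eta\ ,&r<1-3\delta\ ,\\
 \eta+C_1\ ,&1-3\delta<r<1\ ,\end{cases}
 \qquad\frac\eta3+C_1\int_{1-3\delta}^1r^2dr=4\kappa\ ,\label{supin}
\end{equation}
which is continuous at $r=1$. The condition defining $\eta$ makes the derivative
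continuous as well, and implies $3\kappa\le\eta\le12\kappa$. The function $\psi_+$
decreases outwards to $1$, so $\psi_+\ge1$.

By (\ref{Bn}) there is an $n_0(\varepsilon)$ such that, for $n\ge n_0$, we have
$|B|^2/L^2\le C_1$ everywhere and
\begin{equation}
 \frac{|B|^2}{L^2}\le\frac\eta2\quad(r\le1-3\delta)\ ,\qquad
 \left|\frac{r^2|B|}n-1\right|\le\frac\varepsilon{2\alpha}\quad(r\ge1)\ .\label{n0}
\end{equation}
The second condition gives $|B|/L\le(\alpha+\varepsilon/2)/(r^2\cos\alpha_2)$. Comparing
with (\ref{supout}) and (\ref{supin}), we see that $-4\Delta\psi_+$ exceeds the first two
terms on the right of (\ref{lich}), by a margin which is bounded away from zero on compact
sets. The third term has compact support and is proportional to $\beta$. For
$\beta\le\beta_0$, with some $\beta_0(\varepsilon,n)>0$, it is smaller than this margin
and also smaller than $\varepsilon$. Then $\psi_+$ is a supersolution.

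The constant $1$ is a subsolution. Monotone iteration on larger and larger balls, with
boundary value $1$, and interior elliptic estimates give a smooth solution of (\ref{lich})
with $1\le\psi\le\psi_+$. The source is $O(r^{-4})$, so $\psi-1$ is its Newtonian
potential. Rescaled interior estimates give the decay of derivatives required in ii).
Finally, $\psi\le\psi_+$ implies $a\le\alpha_1\tan\alpha_2$. We have obtained a regular
state with
\begin{equation}
 n\sin\alpha\le m\le n\left(1+\frac\varepsilon\alpha\right)\sin(\alpha+2\varepsilon)\ .
 \label{upper}
\end{equation}

\emph{Absence of horizons.} We show that $\partial_r(r\psi^2)>0$ everywhere, for all
these states, once $\varepsilon$ is small enough. Take any sequence of them with
$\varepsilon\to0$. Then $\kappa,\delta,\eta\to0$ and $\psi_+\to\psi_0$. The right side of
(\ref{lich}) is bounded by a fixed multiple of $(1+r^4)^{-1}$. It follows that
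$|\nabla\psi|=O(r^{-2})$ uniformly, and that a subsequence converges locally in $C^1$ to
a function $\psi_\infty$ with $1\le\psi_\infty\le\psi_0$.

By (\ref{n0}), and since $\int_1^\infty|\alpha_1r^{-2}-h'|\,dr=\varepsilon$, the
coefficients of (\ref{lich}) converge locally in $L^1$ to those of the bag. Hence
$\psi_\infty$ and $\psi_0$ solve the same equation. If $a_\infty$ and $a_0$ are their
asymptotic coefficients, Green's identity gives
\begin{equation}
 2\pi(a_\infty-a_0)=\frac{\alpha^2}{4\cos^2\alpha}\int_{r>1}
 \left(\frac{\psi_0}{\psi_\infty^3}-\frac{\psi_\infty}{\psi_0^3}\right)\frac{d^3x}{r^4}\ .
\end{equation}
As $\psi_\infty\le\psi_0$, the left side is non-positive and the integrand is
non-negative. Thus $\psi_\infty=\psi_0$ for $r>1$, and also for $r<1$, where both are
harmonic. By (\ref{convex}) and the uniform decay of $\nabla\psi$, we eventually have
$\partial_r(r\psi^2)>0$ everywhere along the subsequence. Since the sequence was
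arbitrary, the claim follows.

This inequality says that all the coordinate spheres have positive mean curvature. A
closed surface touches one of them from inside at its outermost point, so it also has
positive mean curvature there. It cannot be minimal or trapped.

We conclude that, \emph{for $v<v_*$, every sufficiently large charge $n$ is carried, at
sufficiently weak self-coupling, by a horizon-free state on $\mathbb R^3$ with $M/n$ as
close as we wish to $M_0\sin\alpha$.} Since $\sin\alpha<1$, these states are lighter than
the extremal black hole, and the threshold $v_*$ cannot be lowered.

In particular, let $V=0$, and let $M(n)$ be the infimum of the masses of regular states of
charge $n$. From (\ref{bound}) and (\ref{upper}),
\begin{equation}
 \frac{M(n)}n\ \ge\ \lim_{N\to\infty}\frac{M(N)}N=M_0\sin\alpha\qquad
 \text{for every }n\ge1\ .\label{limit}
\end{equation}
The case $n=1$ gives the inequality conjectured in Eq.~(40) of \cite{Bol10}. As
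expected there, the mass of the static spherical monopole is strictly larger than
$M_0\sin\alpha$, because (\ref{abel}) fails in its core.

\section{One-loop effects}
\label{oneloop}

The particle phase was constructed at weak self-coupling, where radiative corrections
matter. For $\lambda\lesssim e^4$ the gauge boson loops compete with the tree-level
potential, and they can break the symmetry with no mass term at all \cite{CW}. For a lone
scalar field, as in \cite{SS}, the one-loop minimum lies outside the domain of
perturbation theory, whereas in a gauge theory it lies inside it \cite{CW}.

The two massive vector bosons have mass $e|\phi|$. Trading the renormalization scale for
$v$, and setting the vacuum energy to zero, the potential to order $e^4$ is
\begin{equation}
 V_1=\frac{3e^4}{32\pi^2}\left[\,|\phi|^4\left(\ln\frac{|\phi|^2}{v^2}-\frac12\right)
 +\frac{v^4}2\,\right].
\end{equation}
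We use $V_1$ in place of $V$ in (\ref{lag}), and neglect loop corrections to the derivative
terms. In our units
\begin{equation}
 U_1=e^2\,\frac{3\alpha^4}{64\pi^2}\left(u\ln u-u+1\right),\qquad
 u\equiv\frac{h^4}{\alpha^4}\ .
\end{equation}
This is non-negative and vanishes at $h=\alpha$. Nothing else was used in deriving
(\ref{bound}) or in describing the black hole phase, so those results hold unchanged.

For the particle phase, $U_1$ has the form $\beta U_0$ with $\beta=e^2$. The only new point
is that $h^4\ln h$ is not smooth at $h=0$. We choose the profile $h(r)$ proportional to
$\exp[-1/(r-1)]$ just outside $r=1$. Then $U_1$ is a smooth function of position, and the
construction goes through as before. We see that:
\begin{itemize}
\item for $v\ge v_*$ and any $e$, the extremal black holes are ground states;
\item for $v<v_*$ there is an $e_0(v)>0$ such that, for $e<e_0(v)$, there are horizon-free
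states lighter than the extremal black hole of the same charge.
\end{itemize}
Thus the threshold of the radiatively broken theory tends to $v_*$ as $e\to0$. In the same
limit $r_0\gg l_{Pl}$, so the black holes involved are much larger than the Planck length,
even though $v$ is Planckian.

\section{Summary and discussion}
\label{end}

We have shown that a gauged Higgs field coupled to Einstein gravity has a Planckian
threshold which need not be inserted in the potential. The Bogomolny mass $4\pi v/e$ is
replaced by $M_0\sin(\sqrt{4\pi G}\,v)$, until the sine reaches its maximum at
$v_*=\sqrt{\pi/8}\,\mu_{Pl}$. From there on, the least mass in every magnetic sector is
that of an extremal black hole. In the language of the weak gravity conjecture \cite{WGC},
classical states with charge exceeding their mass require $v<v_*$, and this constant is
optimal.

The bound (\ref{bound}) needs no symmetry, and allows for electric charge, motion and
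horizons. Above the threshold it is attained for every monopole number and every
potential. Below the threshold we proved it optimal only at large charge and weak
self-coupling. At fixed charge or fixed coupling the transition can occur earlier. For
example, with $V=0$ the spherical unit monopole is found numerically to merge with the
extremal black hole near $\alpha=1.39$ \cite{BFM}. There $m=1$, while (\ref{bound}) gives
$m\ge0.98$.

Our statements concern the masses of classical initial data for the Lagrangian (\ref{lag}).
We have not shown that the light states constructed here are static, nor that heavier
states must collapse when $v\ge v_*$. Operators of higher dimension, if present, may shift
the threshold. Finally, the model is a gauged extension of the proposal of \cite{SS}, and
we make no claim about the particular metric or the logarithmic entropy correction
considered there.

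\end{document}
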